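# Probabilities for Entering Regions of Minisuperspace: All States, and Sharp Thresholds for the Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halliwell and Thorwart argued semiclassically that the probability for a timeless system to enter a region is given by the classical formula, with a smeared Wigner function as the distribution. We prove this, with an error bound, for non-trapping models with a flat metric of any signature and any finite number of regions. The class operators are exact Dirac observables, and the environment is treated exactly. The bound is uniform over all physical states with incoming momenta in a fixed compact set, including states concentrated on grazing trajectories. For a coupling of strength $\sigma$ the error is $O(\hbar^{\kappa-\eta}/\sigma)$ for every $\eta>0$, where $\kappa=2/3$ if no trajectory grazes two regions and $\kappa=1/2$ otherwise. Both thresholds are sharp: for $\sigma\ll\hbar^\kappa$ the formula can be negative by a fixed amount, so that no class operators reproduce it.

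## 1. Introduction

The wave function of a minisuperspace model obeys a constraint $H\Psi=0$ and depends on no time parameter. One may still ask whether the universe ever enters given regions $\Delta_1,\dots,\Delta_N$ of configuration space. Halliwell [1], reporting work with Thorwart [2], studied this question using decoherent histories and the induced inner product [3]. The main result of [1], for one region, is

$$
p_\Delta\simeq\int d^nq\,d^np\;\theta\Big(\int_{-\infty}^{\infty}dt\,1_\Delta(q^{cl}(t))-\epsilon\Big)\,\tilde W(q,p),\tag{1.1}
$$

where $\tilde W$ is the Wigner function smeared by an environment. The class operators leading to (1.1) were defined only semiclassically, and the error was not estimated.

Later work concentrated on the class operators. Halliwell and Wallden [4] constructed ones that commute with $H$, but these suffer from the Zeno effect. Halliwell [5] avoided that effect by using the $S$-matrix of a complex potential. He found approximate decoherence, and the usual flux probabilities, for WKB states and their superpositions when the regions are large enough. Craig and Singh [6] analysed a solvable model with an internal clock.

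These results leave open whether (1.1) holds for *every* state, and how strong the environment has to be. The difficulty comes from trajectories that graze a region. The $\theta$-function jumps there, and a state may be concentrated at the jump.

We answer both questions for a class of scattering models. Let $\alpha\in\{0,1\}^N$ list the regions entered, let $p^W_\alpha$ be the corresponding form of (1.1), and let $\sigma$ be the coupling to the environment. Theorem 1 shows that the decoherence functional obeys

$$
|D(\alpha,\alpha')-\delta_{\alpha\alpha'}\,p^W_\alpha|\le C_\eta\,\frac{\hbar^{\kappa-\eta}}{\sigma},\qquad
\kappa=\begin{cases}2/3&\text{if no trajectory grazes two regions,}\\ 1/2&\text{otherwise.}\end{cases}\tag{1.2}
$$

The state may depend on $\hbar$ in any way. Theorem 2 shows that neither threshold $\sigma\sim\hbar^\kappa$ can be lowered by any choice of class operators, including those of [4, 5]. A series of regions can thus require a parametrically stronger environment than any one of its members.

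Several ingredients come from earlier work. Projecting onto the spectrum of the sojourn time was suggested, but not pursued, in Section IV of [4]; see also [7]. Microlocal methods were brought into the histories approach by Omnès [8]. Pointers that record Dirac observables are discussed by Marolf [9]. Localization to within nearly $\hbar^{2/3}$ of a hypersurface in phase space goes back to Hörmander [10] and was applied to glancing rays by Sjöstrand and Zworski [11]. The scale $\sigma^2\sim\hbar^{4/3}$ was found by Hernández, Ranard and Riedel [12] in a different problem, the comparison of Lindblad and Fokker–Planck evolution. Theorem 2 uses the known fact that Wigner integrals over parabolic regions and quadrants can be negative [13, 14].

We begin with the classical problem, then construct the physical states and the class operators, and finally prove the two theorems.

## 2. The Classical Problem

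Let $z=(q,p)\in\mathbb R^{2n}$, with $n\ge2$, and consider the constraints

$$
h_y=K(p)+U_y(q),\qquad K(p)=\tfrac12\,p\cdot Gp-E,\qquad U_y=U+\sum_{k=1}^m y_k\ell_k .\tag{2.1}
$$

Here $G$ is a real, symmetric, invertible matrix of any signature, $E\ne0$, and the shell $\Sigma=\{K=0\}$ is non-empty. The real functions $U,\ell_k$ are smooth and supported in a ball $B=\{|q|<r\}$. Lengths and dot products are Euclidean. We write $\Phi_t$ for the flow of $h_y$, and a dot for the derivative along it. Positive $G$ gives the model used in [1]. Lorentzian $G$ with $U=0$ includes the Bianchi I universe with a massless scalar field of fixed non-zero momentum.

The environment consists of $m$ pointers with momenta $\xi_k$, and the total constraint is $h_y$ with $y=\sigma\xi$. The $\xi_k$ are conserved, and the pointers record the invariants $\sigma\int\ell_k(q(t))\,dt$. We give $\xi$ a fixed smooth probability density $w$ supported in $|\xi|\le1$, and write $\mathbb E$ for its average. The influence functional for a pair of paths is

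$$
\mathbb E\exp\Big(-\frac{i\sigma}{\hbar}\,\xi\cdot\Big[\int\ell(q)\,dt-\int\ell(q')\,dt\Big]\Big).
$$

Expanding its logarithm to second order in the separation of the paths gives the Gaussian form used in [1], with coherence length of order $\hbar/\sigma$.

The regions are $\Delta_j=\{f_j<0\}$, where $f_j$ is smooth, equals $1$ outside $B$, and has non-zero gradient on $\partial\Delta_j$. A trajectory enters $\Delta_j$ exactly when its *clearance*

$$
\beta_j(z,y)=\min_t f_j\big(q(t;z,y)\big)\tag{2.2}
$$

is negative. It *grazes* $\Delta_j$ when $\beta_j=0$.

Fix a compact set $\Sigma_0\subset\Sigma$. For definite $G$ one may take $\Sigma_0=\Sigma$. Call a trajectory of $h_0$ *relevant* if it comes from infinity with momentum in $\Sigma_0$. We make three assumptions.

**(A)** Every trajectory on $h_0=0$ escapes to infinity in both directions.

**(B)** A relevant trajectory that grazes $\Delta_j$ touches it at a single instant, at which $\ddot f_j>0$. By the implicit function theorem, $\beta_j$ is then smooth near that trajectory.

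**(C)** On each relevant trajectory, the vectors $\partial\beta_j/\partial y$ for the regions it grazes are linearly independent. The derivative is taken at fixed incoming data.

We set $\kappa=2/3$ if no relevant trajectory grazes two regions, and $\kappa=1/2$ otherwise.

For example, take $U=0$ and convex regions with disjoint closures and positively curved boundaries. Then (A) and (B) hold. If a line touches $\Delta_j$ at parameter $t_j$, with normal $\nu_j=\nabla f_j$, then

$$
\frac{\partial\beta_j}{\partial y_k}=-\int_{-\infty}^{t_j}(t_j-t)\,G\nu_j\cdot\nabla\ell_k(q(t))\,dt .
$$

Since $\nu_j\cdot Gp=0$ and $p\cdot Gp=2E\neq0$, the vector $G\nu_j$ is transverse to the line. Suitable couplings supported just before each contact point therefore make this matrix triangular and invertible. By compactness, finitely many couplings give (C).

Let $\theta_\alpha(z,y)$ be the indicator of the event that the trajectory enters exactly those $\Delta_j$ with $\alpha_j=1$. To count each trajectory once we need a gauge-fixing function. Call $(q,p)$, with $p\neq0$, *incoming* for a ball if the ray $\{q+tGp:t\le0\}$ misses the closed ball. Define *outgoing* in the same way with $t\ge0$. Write $q=q_\perp+tGp$ with $q_\perp\perp Gp$, and put

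$$
\rho(z)=\zeta(p)\,\rho_1(t)\,\rho_2(q_\perp).
$$

The three factors are real, smooth and compactly supported. The function $\zeta$ equals $1$ on $\Sigma_0$ and vanishes outside a small neighbourhood of it. The function $\rho_2$ equals $1$ for $|q_\perp|\le r+1$ and vanishes for $|q_\perp|\ge r+2$. Finally $\int\rho_1=1$, and $\rho_1$ is supported at $t$ so negative that $\operatorname{supp}\rho$ is incoming for $B$.

For an incoming distribution $W$, constant along free lines, the probabilities are

$$
p^W_\alpha=\int dz\;W\rho\;\mathbb E\,\theta_\alpha\quad(\alpha\ne0),\qquad p^W_0=1-\sum_{\alpha\neq0}p^W_\alpha .\tag{2.3}
$$

This is (1.1) with the smearing placed on the $\theta$-function. Indeed, if the coupling acts only before the regions are reached, then $\theta_\alpha(z,y)=\theta_\alpha(S_yz,0)$ for a canonical map $S_y$. In that case (2.3) equals $\int\theta_\alpha(\cdot,0)\,\tilde W$ with $\tilde W=\mathbb E[(\rho W)\circ S_y^{-1}]$.

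We shall use two consequences of compactness. Both hold for $|y|\le\sigma_0$, once $\sigma_0\le1$ and the neighbourhood supporting $\zeta$ are small enough.

First, label a trajectory by its incoming line $q_\perp+tGp$, and consider the tube

$$
\mathcal T=\{p\in\operatorname{supp}\zeta,\ |q_\perp|\le r+2,\ |t|\le t_0\}.
$$

Let $B'$ be an open ball containing $\{|q|\le r+2\}$ and the projection of $\operatorname{supp}\rho$. By (A) we may fix $t_0$ so that the ends $t\le1-t_0$ and $t\ge t_0-1$ are respectively incoming and outgoing for $B'$.

Second, there is a $c_0>0$ with the following properties near $\mathcal T$.

- Where $|\beta_j|<2c_0$, the minimum (2.2) is unique and non-degenerate.
- On $\operatorname{supp}\rho$, the vectors $\partial_y\beta_j$ with $|\beta_j|<2c_0$ are independent.
- If $\kappa=2/3$, at most one $j$ has $|\beta_j|<2c_0$ at any point.

Let $b_j$ be a smooth non-decreasing function of $\beta_j$ that equals $\beta_j$ for $|\beta_j|\le c_0$ and is locally constant for $|\beta_j|\ge3c_0/2$. Then $b_j$ is smooth near $\mathcal T$, is conserved, and has the sign of $\beta_j$.

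## 3. Physical States and the Induced Inner Product

Let $\mathrm{Op}$ denote Weyl quantization, and put $H_y=\mathrm{Op}(h_y)$ and $\langle q\rangle=(1+|q|^2)^{1/2}$. From now on $\hbar$ is small, and constants are independent of $\hbar$, $y$, $\sigma$ and the state.

We use the semiclassical form of Mourre's theorem [15]. Let $H$ and $A$ be self-adjoint, with a common core preserved by $e^{isA}$. Suppose that $[H,A]$ and $[[H,A],A]$ are bounded, with norms $O(\hbar)$ and $O(\hbar^2)$. Suppose also that

$$
1_I(H)\,i[H,A]\,1_I(H)\ge c\hbar\,1_I(H)\tag{3.1}
$$

for a fixed $c>0$ and a fixed open interval $I\ni0$. Then $\langle A\rangle^{-1}(H\mp is)^{-1}\langle A\rangle^{-1}$ converges in norm as $s\downarrow0$, and its norm is $O(1/\hbar)$.

**Lemma 1.** *For small $|y|$, the limits $R_y^\pm=(H_y\mp i0)^{-1}$ exist and satisfy $\|\langle q\rangle^{-1}R_y^\pm\langle q\rangle^{-1}\|\le C/\hbar$.*

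*Proof.* We combine the escape function of Gérard and Martinez [15] with a conjugate operator suited to indefinite metrics [16]. Take $y=0$ first, and let $a_0=q\cdot Gp/(1+|p|^2)$. Then $\dot a_0$ is $|Gp|^2/(1+|p|^2)$ plus a term that is supported over $B$ and is $O(|p|^{-2})$. For large $P$ and small $c_1$, it follows that $\dot a_0\ge3c>0$ on

$$
\mathcal N=\{|h_0|\le c_1\}\cup\{|p|\ge P\},
$$

except on the compact set $\{|q|\le r,\ |p|\le P,\ |h_0|\le c_1\}$.

Choose $0\le\vartheta\in C_c^\infty$, large on this set and supported on escaping trajectories. This is possible by (A) when $c_1$ is small. The function $-\int_0^\infty\vartheta\circ\Phi_t\,dt$ is smooth and bounded, has derivative $\vartheta$ along the flow, and is supported at bounded momenta. Cut it off smoothly at $|q|\sim r_1$ and add it to $a_0$. The result $a$ has $\dot a=\dot a_0+\vartheta+O(1/r_1)\ge2c$ on $\mathcal N$ for large $r_1$.

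Take $\psi\in C_c^\infty$ equal to $1$ for $|p|\le P$. For large $C$ we have $\dot a+C\psi(p)^2h_y^2\ge c$ everywhere, and this persists for small $y$. With $A=\mathrm{Op}(a)$, Gårding's inequality gives

$$
\frac i\hbar[H_y,A]+CH_y\psi(\hat p)^2H_y\ge\frac c2 .
$$

This implies (3.1) on a small interval. The symbols of $\hbar^{-1}[H_y,A]$ and $\hbar^{-2}[[H_y,A],A]$ are bounded with all their derivatives. The Schwartz space is a suitable core, and $\langle A\rangle\langle q\rangle^{-1}$ is bounded. Mourre's theorem now gives the claim. ∎

The lemma also applies to the free operator $K(\hat p)$, whose resolvents we call $R^\pm$. For $\phi\in L^2(\Sigma,d\Sigma)$, where $d\Sigma=\delta(K)\,d^np$, define

$$
J\phi(q)=(2\pi\hbar)^{(1-n)/2}\int e^{ip\cdot q/\hbar}\phi(p)\,d\Sigma,\qquad J_y=(1-R_y^+U_y)J.\tag{3.2}
$$

Then $H_yJ_y=0$, and $J_y\phi$ is the solution with incoming wave $J\phi$. We have $JJ^*=2\pi\hbar\,\delta(K)$, and the resolvent identity gives

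$$
J_yJ_y^*=\frac\hbar i\,(R_y^+-R_y^-)=2\pi\hbar\,\delta(H_y).\tag{3.3}
$$

Moreover $J_y$ is injective, since $J=(1+R^+U_y)J_y$. The physical Hilbert space at fixed $y$ is therefore $L^2(\Sigma)$, and the induced norm of $J_y\phi$ is $\|\phi\|$. Lemma 1 and (3.3) give

$$
\|\langle q\rangle^{-1}J\|+\|\langle q\rangle^{-1}J_y\|\le C.\tag{3.4}
$$

We take the system and the environment to be uncorrelated in the incoming wave. The total state is then $\sqrt{w(\xi)}\,J_{\sigma\xi}\phi$, which solves the total constraint exactly. Here $\phi$ is any unit vector supported in $\Sigma_0$.

In (2.3) we now let $W$ be the Wigner function of $J\phi$. Writing $\mathcal O[c]=J^*\mathrm{Op}(c)J$, this means that $\int Wc\,dz$ equals

$$
(\phi,\mathcal O[c]\phi)=(2\pi\hbar)^{1-n}\!\int\! d\Sigma'\,d\Sigma''\,\overline{\phi(p')}\phi(p'')\!\int\! dq\;e^{-i(p'-p'')\cdot q/\hbar}\,c\Big(q,\frac{p'+p''}2\Big).\tag{3.5}
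$$

This converges absolutely for bounded $c$ of compact support. Since $(p'-p'')\cdot G(p'+p'')=0$, it depends only on the integrals of $c$ along free lines. So $p^W_\alpha$ is independent of $\rho_1$ and $\rho_2$.

## 4. The Class Operators

The sojourn time $\int dt\,1_{\Delta_j}(\hat q(t))$ commutes with the constraint. On physical states it acts as the bounded non-negative operator

$$
T_j=J_y^*\,1_{\Delta_j}J_y .
$$

Let $\Pi_j=\theta(T_j-\epsilon)$ be its spectral projector onto $(\epsilon,\infty)$. We allow any $\epsilon$ with $\hbar^M\le\epsilon\le\hbar^2$, where $M$ is fixed. With $\Pi_j^1=\Pi_j$ and $\Pi_j^0=1-\Pi_j$, the class operators are

$$
C_\alpha=\Pi_N^{\alpha_N}\cdots\Pi_1^{\alpha_1}.\tag{4.1}
$$

They are exact operators on the physical Hilbert space, and they sum to the identity. Nothing below depends on the order of the factors.

We will show that $\Pi_j$ acts classically except where $|b_j|\lesssim\lambda$. Here

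$$
\lambda=\hbar^{\kappa-\eta},\qquad \mu=\hbar\lambda^{-1/\kappa}=\hbar^{\eta/\kappa},
$$

with $0<\eta<\kappa$ fixed. The number $\mu$ is the expansion parameter.

### 4.1 Symbols adapted to grazing

Define a metric on phase space by

$$
g_z(Z)=\frac{|Z|^2}{\lambda}+\frac{(\omega(z)\cdot Z)^2}{\lambda^2}\quad(\kappa=\tfrac23),\qquad\quad g_z(Z)=\frac{|Z|^2}{\lambda^2}\quad(\kappa=\tfrac12).\tag{4.2}
$$

Here $\omega=\sum_jdb_j$ near $\mathcal T$, cut off smoothly further away. When $\kappa=2/3$, at most one term of this sum is non-zero at any point. Let $\mathcal S_y$ be the class of smooth functions supported in $\mathcal T$ that satisfy

$$
|a^{(k)}(z)(Z_1,\dots,Z_k)|\le C_k\prod_i g_z(Z_i)^{1/2}\qquad(k\ge0).\tag{4.3}
$$

Since $\omega$ is Lipschitz, $g_z\le C(1+|z-z'|^2/\lambda)\,g_{z'}$. Also $g\ge|Z|^2/\lambda$ everywhere. At any one point, an orthogonal canonical transformation makes $\omega$ a multiple of $dq_1$, which shows that the Planck function of $g$ is at most $C\mu$. So $g$ is slowly varying and temperate, with uniform constants.

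The Weyl–Hörmander calculus ([17], Theorems 18.5.4 and 18.6.3) then gives $\|\mathrm{Op}(a)\|\le C$ for $a\in\mathcal S_y$, and

$$
\mathrm{Op}(a)\mathrm{Op}(a')=\sum_{k<L}\mathrm{Op}\Big(\frac{(i\hbar/2)^k}{k!}(\partial_q\cdot\partial_{p'}-\partial_p\cdot\partial_{q'})^k a(z)a'(z')\Big|_{z'=z}\Big)+O(\mu^L).\tag{4.4}
$$

At each point, the $k$-th symbol is bounded by $C\mu^k$ times the $g$-norms of the $k$-th derivatives of $a$ and $a'$. Powers of $\langle q\rangle$ are admissible weights, so these operator bounds also hold with factors $\langle q\rangle$ on both sides.

We write $X\approx Y$ if $X-Y$ is $O(\hbar^L)$ in norm, with $L$ as large as we please. A factor $\langle q\rangle$ is understood on each side on which the operators act in configuration space. Auxiliary symbols may depend on $L$. By Lemma 1 and (3.4), such errors remain negligible after composition with $J$, $J_y$, their adjoints, or $1_{B'}R_y^\pm$.

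When (4.3) is checked for a composite function by the chain rule, only the first derivatives of the inner map need attention. A factor containing $k\ge2$ of its derivatives costs at most

$$
C|Z_1|\cdots|Z_k|/\lambda\le C\prod_i g(Z_i)^{1/2}.\tag{4.5}
$$

Thus, if $F$ is bounded with all its derivatives and $\tau$ is smooth, $F(b_j/\lambda)$ and $F(\tau/\lambda^{1/2})$ obey (4.3). Composition with $\Phi_t$ within the tube also preserves (4.3), because it preserves the $b_j$.

**Lemma 2.** *Let $a\in\mathcal S_y$.*

*(i) If $\pm f_j\ge\lambda/2$ on $\operatorname{supp}a$, then $1_{\{\pm f_j\le0\}}\mathrm{Op}(a)\approx0$. When $\kappa=2/3$ we assume in addition that*

$$
|\omega\cdot(0,\nabla f_j)|^2\le C|f_j|\quad\text{on }\operatorname{supp}a.\tag{4.6}
$$

*(ii) If $\operatorname{supp}a$ lies in a fixed compact set of outgoing points for $B$, then $1_BR_y^+\mathrm{Op}(a)\approx0$. The same holds for incoming points with $R_y^-$, and for $B'$ in place of $B$.*

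*Proof.* (i) The kernel of $\mathrm{Op}(a)$ at $(x,x')$ is $(2\pi\hbar)^{-n}\int e^{ip\cdot v/\hbar}a(q,p)\,dp$, where $q=(x+x')/2$ and $v=x-x'$. Integration by parts in $p$ along a vector $e$ bounds it, for every $k$, by

$$
C_k\hbar^{-n}\Big(\frac{\hbar\,\sup_p g_{(q,p)}(0,e)^{1/2}}{|e\cdot v|}\Big)^k,\tag{4.7}
$$

where the supremum is taken over the support. For $e=v$ the bracket is at most $C\hbar/(\lambda|v|)$. In particular the kernel is negligible, and rapidly decreasing, at any fixed distance from the diagonal.

Suppose that $\pm f_j(x)\le0$ and that the kernel is non-zero. Put $s=|f_j(q)|\ge\lambda/2$. Then

$$
s\le\tfrac12|\nabla f_j(q)\cdot v|+C|v|^2 .
$$

If $\kappa=1/2$, we have $|v|\ge c\lambda$, and $e=v$ makes the bracket $O(\mu)$. If $\kappa=2/3$ and $C|v|^2\ge s/2$, then $|v|\ge c\lambda^{1/2}$, and $e=v$ again gives $O(\mu)$. In the remaining case $|\nabla f_j\cdot v|\ge s$, and we take $e=\nabla f_j(q)$. By (4.6), $g(0,e)^{1/2}\le Cs^{1/2}/\lambda$, so the bracket is at most $C\hbar/(\lambda s^{1/2})\le C\mu$. The weighted Hilbert–Schmidt norm is therefore negligible.

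(ii) Choose $\chi\in C_c^\infty$, supported in the outgoing set and equal to $1$ near the given compact set. Let $Y$ be the operator with kernel $(2\pi\hbar)^{-n}\int e^{ip\cdot(x-x')/\hbar}\chi(x',p)\,dp$. Its Weyl symbol is $1+O(\hbar^\infty)$ near $\operatorname{supp}a$, so $Y\mathrm{Op}(a)\approx\mathrm{Op}(a)$.

The kernel of $e^{-itK/\hbar}Y$ has a phase whose $p$-gradient is $x-x'-tGp$. For $x\in B$ and $t\ge0$ this has length at least $c(1+t)$, so the kernel is $O(\hbar^L(1+t)^{-L})$. Since $R^+=\frac i\hbar\int_0^\infty e^{-itK/\hbar}dt$, we obtain $1_BR^+\mathrm{Op}(a)\approx0$. Now use $R_y^+=(1-R_y^+U_y)R^+$. The other cases are identical. ∎

By (3.2) and the adjoint of (ii), $\mathrm{Op}(c)J_y\approx\mathrm{Op}(c)J$ for $c\in\mathcal S_y$ supported in $\operatorname{supp}\rho$. For such $c$, therefore,

$$
\mathcal O[c]\approx J_y^*\mathrm{Op}(c)J_y.\tag{4.8}
$$

### 4.2 Moving a symbol along the trajectories

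Reparametrization invariance allows an observable to be represented anywhere along a trajectory. The next lemma shows that this remains true at resolution $\lambda$.

**Lemma 3.** *Let $c\in\mathcal S_y$. Let $\Theta$ obey (4.3) near the trajectories through $\operatorname{supp}c$, with $\Theta=0$ for $t\le-t_0$ and $\Theta=1$ for $t\ge t_0$. Then*

$$
\mathrm{Op}(c)\approx\frac i\hbar[H_y,\mathrm{Op}(d)]+\mathrm{Op}(\dot\Theta a),\tag{4.9}
$$

*where $d\in\mathcal S_y$, the function $a$ is conserved and obeys (4.3) in $\mathcal T$, and both are supported on those trajectories.*

*Proof.* Put

$$
a_0=\int_{-\infty}^\infty c\circ\Phi_t\,dt,\qquad d_0=\int_{-\infty}^0c\circ\Phi_t\,dt-\Theta a_0 .
$$

Then $d_0$ vanishes beyond both ends of the tube, belongs to $\mathcal S_y$, and satisfies $\dot d_0=c-\dot\Theta a_0$.

The commutator with the quadratic operator $K$ is given exactly by the Poisson bracket. The commutator with $U_y$ multiplies the kernel by $U_y(q+v/2)-U_y(q-v/2)$. Expand this in $v$. The linear term completes the Poisson bracket. A term of odd order $k\ge3$ contributes to $\frac i\hbar[H_y,\mathrm{Op}(d_0)]$ a symbol in $\hbar^{k-1}\lambda^{-k}\mathcal S_y\subset\mu^2\mathcal S_y$, supported in $\operatorname{supp}d_0$. A Taylor remainder of high order is negligible by (4.7).

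So (4.9) holds with $a_0,d_0$ up to a term $\mathrm{Op}(c_1)$, where $c_1\in\mu^2\mathcal S_y$ is supported on the same trajectories. Repeat the construction with $c_1$. Finitely many steps give any prescribed accuracy. ∎

Since $H_yJ_y=0$, the commutator drops out between physical states:

$$
J_y^*\mathrm{Op}(c)J_y\approx J_y^*\mathrm{Op}(\dot\Theta a)J_y.\tag{4.10}
$$

For a second consequence, choose $\Theta^+$ to rise from $0$ to $1$ in the outgoing end of the tube, and $\Theta^-$ to do so in the incoming end. Let $d^\pm$ be the resulting symbols. Multiply (4.9) by $\frac\hbar i1_{B'}R_y^\pm$ on the left and by $J_y$ on the right. The last term is negligible by Lemma 2(ii), and $R_y^\pm H_y=1$ on Schwartz functions. Subtracting the two results and using (3.3), we find

$$
1_{B'}J_y\,J_y^*\mathrm{Op}(c)J_y\approx1_{B'}\mathrm{Op}(d')J_y,\qquad d'=d^+-d^- .\tag{4.11}
$$

Here $d'\in\mathcal S_y$ is supported on the trajectories through $\operatorname{supp}c$.

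### 4.3 The action of the projectors

**Lemma 4.** *Let $c,c'\in\mathcal S_y$ be supported in $\operatorname{supp}\rho$.*

*(a) If $b_j\ge\lambda$ on $\operatorname{supp}c$, then $\Pi_j\mathcal O[c]\approx0$.*

*(b) If $b_j\le-\lambda$ on $\operatorname{supp}c$, then $\|(1-\Pi_j)\mathcal O[c]\|\le C\lambda$.*

*(c) If no trajectory meets both supports, then $\mathcal O[c']\mathcal O[c]\approx0$.*

*(d) $\Pi_j(\zeta-\mathcal O[\rho])\approx0$, where $\zeta$ acts on $L^2(\Sigma)$ by multiplication.*

*Proof.* The spectral theorem gives

$$
\|\Pi_j\psi\|\le\epsilon^{-1/2}\|1_{\Delta_j}J_y\psi\|,\qquad\|(1-\Pi_j)J_y^*1_{\Delta_j}\|\le\epsilon^{1/2}.\tag{4.12}
$$

We also need a geometric fact. Where $|\beta_j|<2c_0$, the function $f_j-\beta_j$ is smooth and non-negative. Hence $|d(f_j-\beta_j)|^2\le C(f_j-\beta_j)$ where $|\beta_j|\le c_0$. Since $f_j$ does not depend on $p$, this gives, for $\kappa=2/3$,

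$$
|\omega\cdot(0,\nabla f_j)|^2\le C(f_j-b_j)\quad\text{where }|\beta_j|\le c_0.\tag{4.13}
$$

(a) Apply (4.8) and (4.11). On $\operatorname{supp}d'$ we have $f_j\ge\beta_j\ge\lambda$. Condition (4.6) is trivial where $f_j\ge c_0$, and it follows from (4.13) elsewhere. Lemma 2(i) gives $1_{\Delta_j}J_y\mathcal O[c]\approx0$. The claim follows from (4.12), because $\epsilon\ge\hbar^M$.

(b) Using a fixed smooth function of $b_j$, split $c$ into a part supported in $-c_0<b_j\le-\lambda$ and a part supported in $b_j\le-c_0/2$.

For the first part, let $\tau$ be the parameter time elapsed since closest approach, so that $0\le f_j-b_j\le C\tau^2$. Take $\Theta=\Theta_0(\tau/\lambda^{1/2})$, where the smooth step $\Theta_0$ rises in a small fixed interval about $0$. On $\operatorname{supp}(\dot\Theta a)$ we then have $f_j-b_j\le\lambda/2$, and so $f_j\le-\lambda/2$. Condition (4.6) follows from (4.13).

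For the second part, let $\chi\ge0$ be a smooth function of $f_j$ that is positive exactly when $f_j<-c_0/4$. Take

$$
\Theta=\int_{-\infty}^0\chi\circ\Phi_t\,dt\Big/\int_{-\infty}^{\infty}\chi\circ\Phi_t\,dt .
$$

The denominator is bounded below on the trajectories concerned. On $\operatorname{supp}\dot\Theta$ we have $f_j\le-c_0/4$, so (4.6) is trivial.

In both cases $\dot\Theta a\in\lambda^{-1/2}\mathcal S_y$. By (4.8), (4.10) and Lemma 2(i), each part satisfies

$$
\mathcal O[c]\approx J_y^*1_{\Delta_j}\mathrm{Op}(\dot\Theta a)J_y .
$$

Now (4.12) bounds $\|(1-\Pi_j)\mathcal O[c]\|$ by $C\hbar\lambda^{-1/2}$, which is at most $C\lambda$.

(c) By (4.8) and (4.11), the product is $\approx J_y^*\mathrm{Op}(c')\mathrm{Op}(d')J_y$. The two symbols have disjoint supports, so every term in (4.4) vanishes.

(d) Apply (4.11) to the free model, with $c=\rho$. The construction in Lemma 3 stops at the first step and gives $d'=(\Theta^--\Theta^+)\zeta\rho_2$. This equals $\zeta(p)$ for $|q|\le r+1$. The kernel of $1_B(\zeta(\hat p)-\mathrm{Op}(d'))$ therefore vanishes for $|x-x'|<2$, and it is negligible by integration by parts. Hence $1_BJ(\zeta-\mathcal O[\rho])\approx0$. By (3.2) the same holds with $J_y$, and (4.12) completes the proof. ∎

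## 5. The Decoherence Functional

The class operators commute with $\xi$. In the induced inner product of system and environment, the decoherence functional is therefore

$$
D(\alpha,\alpha')=\mathbb E\,(C_{\alpha'}\phi,\,C_\alpha\phi),\tag{5.1}
$$

with the class operators evaluated at $y=\sigma\xi$.

Lemma 4 says nothing about the layers $|b_j|\lesssim\lambda$. The environment displaces these layers by a random amount of order $\sigma$, so one expects that no state can occupy them with probability much larger than $\lambda/\sigma$. The next lemma gives this in a form that controls operator norms.

**Lemma 5.** *Let $\lambda\le\sigma\le\sigma_0$. Let $a(z,y)$ be supported where $z\in\operatorname{supp}\rho$ and $\min_j|b_j|\le6\lambda$. Suppose that it obeys (4.3) jointly in $(z,y)$, where in (4.2) the vector $Z$ now has $y$-components and $db_j$ is the full differential. Then, for every $\alpha$,*

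$$
\mathbb E[a\,\theta_\alpha]\in\frac\lambda\sigma\,\mathcal S_0 .
$$

*Proof.* Use a fixed finite partition of unity in $z$, and decrease $\sigma_0$ if necessary. On each patch, every $b_j$ is either bounded away from zero throughout or satisfies $|b_j|<c_0$ throughout. Only patches with an index of the second kind contribute. By (C), the $b_j$ of the second kind can replace an equal number of the components of $y$. Call the new coordinates $(s,y')$, and write $y=Y(z,s,y')$. The average becomes

$$
\sigma^{-m}\int ds\,dy'\;a(z,Y)\,w(Y/\sigma)\,\Big|\det\frac{\partial Y}{\partial(s,y')}\Big|\,\theta_\alpha .
$$

The factor $\theta_\alpha$ now depends only on $s$, so we may differentiate in $z$ under the integral. At fixed $z$, the integrand and its derivatives are supported in finitely many slabs of thickness $O(\lambda)$ inside a ball of radius $O(\sigma)$. This set has volume $O(\lambda\sigma^{m-1})$.

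It remains to show that the integrand obeys (4.3) in $z$, for the metric at $y=0$. For $\kappa=1/2$ this is clear, since each derivative costs at most $C/\lambda$.

For $\kappa=2/3$ there is a single variable $s=b_j$, and by (4.5) we need only examine first derivatives of $Y$. The map $z\mapsto(z,Y)$ keeps $b_j$ fixed. So in $a(z,Y)$ a first derivative costs only $C|Z|/\lambda^{1/2}$. In $w(Y/\sigma)$, where $|Y|\le\sigma$, it costs

$$
\frac{|\partial_zY\cdot Z|}{\sigma}\le\frac{C|\partial_zb_j(z,Y)\cdot Z|}{\sigma}\le\frac{C|\partial_zb_j(z,0)\cdot Z|}{\lambda}+C|Z| .
$$

Both costs are bounded by $Cg(Z)^{1/2}$, with $g$ taken at $y=0$. ∎

We can now prove the main result.

**Theorem 1.** *Assume (A)–(C), and fix $0<\eta<\kappa$ and $M\ge2$. There are positive constants $\sigma_0,\hbar_0,C$ with the following property. If $\hbar\le\hbar_0$, $\hbar^M\le\epsilon\le\hbar^2$ and $\hbar^{\kappa-\eta}\le\sigma\le\sigma_0$, then*

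$$
\big|D(\alpha,\alpha')-\delta_{\alpha\alpha'}\,p^W_\alpha\big|\le C\,\frac{\hbar^{\kappa-\eta}}{\sigma}\tag{5.2}
$$

*for all $\alpha,\alpha'$ and for every unit vector $\phi$ supported in $\Sigma_0$. By linearity the same holds for mixed states.*

*Proof.* Let $F$ be real and smooth, with $F(s)=0$ for $|s|\le1$ and $F(s)=1$ for $|s|\ge2$. Put $u=\prod_jF(b_j/\lambda)$ and $c_*=\rho(1-u)$. Define the self-adjoint operators

$$
Q_\gamma=\mathcal O[\rho u\theta_\gamma]+\delta_{\gamma0}\,(\zeta-\mathcal O[\rho])\quad(\gamma\in\{0,1\}^N),\qquad Q_*=\mathcal O[c_*].
$$

All the symbols here lie in $\mathcal S_y$, and $\sum_\gamma Q_\gamma+Q_*=\zeta$. Note that $\zeta\phi=\phi$. Define $\tilde Q_\gamma$ and $\tilde Q_*$ in the same way, with $F(b_j/3\lambda)$ in place of $F(b_j/\lambda)$.

*Step 1: fixed environment.* Suppose that $(\alpha,\alpha')\neq(0,0)$, and let $X=C_{\alpha'}^*C_\alpha$, so that $\|X\|\le1$. Parts (a), (b) and (d) of Lemma 4 give $\Pi_j^{\alpha_j}Q_\gamma=\delta_{\alpha_j\gamma_j}Q_\gamma+O(\lambda)$. Hence

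$$
XQ_\gamma=\delta_{\alpha\gamma}\delta_{\alpha'\gamma}Q_\gamma+O(\lambda),\qquad X^*\tilde Q_\gamma=\delta_{\alpha\gamma}\delta_{\alpha'\gamma}\tilde Q_\gamma+O(\lambda).
$$

Decomposing the right-hand vector in $(\phi,X\phi)$ with the $Q$'s gives

$$
(\phi,X\phi)=\delta_{\alpha\alpha'}(\phi,Q_\alpha\phi)+(\phi,XQ_*\phi)+O(\lambda).
$$

In the second term, decompose the left-hand vector with the $\tilde Q$'s:

$$
(\phi,XQ_*\phi)=\delta_{\alpha\alpha'}(\tilde Q_\alpha\phi,Q_*\phi)+(\tilde Q_*\phi,XQ_*\phi)+O(\lambda).
$$

The first term on the right occurs only for $\alpha\ne0$. It is negligible by Lemma 4(c), since the conserved quantity $\min_j|b_j|$ is at least $3\lambda$ on one support and at most $2\lambda$ on the other. Thus

$$
\big|(\phi,X\phi)-\delta_{\alpha\alpha'}(\phi,Q_\alpha\phi)\big|\le\|\tilde Q_*\phi\|\,\|Q_*\phi\|+C\lambda.\tag{5.3}
$$

*Step 2: the weight of the grazing layers.* By (3.4) and (4.7),

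$$
\|Q_*\phi\|^2\le C\,\big\langle1_{B'}J\phi,\;\mathrm{Op}(c_*)^2\,1_{B'}J\phi\big\rangle+O(\hbar^L).
$$

The symbol $c_*$ satisfies the hypotheses of Lemma 5. So does each term of the expansion (4.4) of $\mathrm{Op}(c_*)^2$. To see this, distribute constant derivatives in $(z,y)$ by Leibniz's rule and use the pointwise bound stated after (4.4).

Apply Lemma 5 to each term and sum over $\alpha$. This gives $\|\mathbb E\,\mathrm{Op}(c_*)^2\|\le C\lambda/\sigma$. The same argument applies to $\tilde Q_*$, so

$$
\mathbb E\|Q_*\phi\|^2+\mathbb E\|\tilde Q_*\phi\|^2\le C\lambda/\sigma.\tag{5.4}
$$

*Step 3: the diagonal terms.* For $\alpha\ne0$, Lemma 5 and (3.4) give

$$
p^W_\alpha-\mathbb E(\phi,Q_\alpha\phi)=\big(\phi,\mathcal O\big[\mathbb E[c_*\theta_\alpha]\big]\phi\big)=O(\lambda/\sigma).\tag{5.5}
$$

Averaging (5.3) and using (5.4) and (5.5) proves (5.2) for $(\alpha,\alpha')\ne(0,0)$. The remaining entry follows from $\sum_{\alpha,\alpha'}D(\alpha,\alpha')=1=\sum_\alpha p^W_\alpha$. ∎

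## 6. The Necessity of the Environment

The diagonal entries of a decoherence functional are non-negative, however its class operators are defined. To show that the thresholds are sharp, it is therefore enough to find states for which (2.3) is negative.

**Theorem 2.** *Let $U=0$, and let the regions be convex, with disjoint closures and positively curved boundaries. The couplings $\ell_k$ are arbitrary, and $\sigma=0$ is allowed. Consider a line whose momentum $p_0$ lies in the interior of $\Sigma_0$ relative to $\Sigma$.*

*(i) Suppose that the line grazes $\Delta_1$ with $\nu_1\cdot G\nu_1\neq0$, and that $\sigma=o(\hbar^{2/3})$. Then there are unit vectors $\phi_\hbar$ supported in $\Sigma_0$ such that, for all small $\hbar$,*

$$
\sum_{\alpha:\ \alpha_1=0}p^W_\alpha<-\tfrac14 .
$$

*(ii) Suppose that the line grazes $\Delta_1$ and $\Delta_2$ with $\nu_1\cdot G\nu_2\ne0$, and that $\sigma=o(\hbar^{1/2})$. Then there are such vectors with*

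$$
\sum_{\alpha:\ \alpha_1=\alpha_2=1}p^W_\alpha<-0.03 .
$$

*In either case, no choice of class operators makes $D(\alpha,\alpha)-p_\alpha^W$ tend to zero for all $\alpha$, uniformly in the state.*

The condition on the normal in (i) is automatic for definite $G$, and for timelike trajectories in Lorentzian signature. Both conditions on the normals are automatic when $n=2$.

*Proof.* Let $\theta$ be the indicator of entering $\Delta_1$ in case (i), and of entering both $\Delta_1$ and $\Delta_2$ in case (ii). We regard it as a function of the incoming line and of $y$. In this proof $\kappa$ means $2/3$ in case (i) and $1/2$ in case (ii). We compute the limit of $(\phi_\hbar,\mathcal O[\rho\theta]\phi_\hbar)$, uniformly for $|y|\le\sigma$.

*Step 1: reduction to a plane.* Choose affine coordinates, with unit Jacobian, in which $G$ is diagonal, $p_0$ lies along the $n$-th axis, and the line touches $\Delta_1$ at the origin. In case (i) we may also take $\nu_1=(1,0,\dots,0)$, after rescaling $f_1$ near the origin.

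Near $p_0$, parametrize $\Sigma$ by the first $n-1$ components $k$ of the momentum. Put $\psi=\phi\,|(Gp)_n|^{-1/2}$, so that $\int|\psi|^2dk=1$. In (3.5), give $p'$ and $p''$ the coordinates $k\pm v/2$. Their mean $\bar p$ is an even function of $v$. Writing $q=(x,0)+tG\bar p$ and integrating over $t$, we obtain

$$
(2\pi\hbar)^{1-n}\int dk\,dv\,dx\;\overline{\psi(k+\tfrac v2)}\,\psi(k-\tfrac v2)\,e^{-iv\cdot x/\hbar}A(k,v)\,\theta\big((x,0),\bar p,y\big).\tag{6.1}
$$

Here $A$ is smooth, $A(0,0)=1$, and $x$ ranges over a bounded set.

At any grazing line with $k=v=y=0$, the normals have no $n$-th component, and

$$
d\beta_j=\nu_j\cdot(dx+t_jG\,dk).\tag{6.2}
$$

These forms are non-zero. If the line grazes both regions, they are independent, because $t_1\neq t_2$. Their Poisson bracket is $(t_2-t_1)\,\nu_1\cdot G\nu_2$.

*Step 2: scaling.* In case (i), let $s_1=\hbar^{1/3}$ and $s_a=\hbar^{1/2}$ for $a>1$. In case (ii), let all $s_a=\hbar^{1/2}$. Set

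$$
k_a=s_a\hat k_a,\qquad v_a=s_a\hat v_a,\qquad x_a=\frac{\hbar}{s_a}\hat x_a,\qquad \psi=\Big(\prod_a s_a\Big)^{-1/2}\chi(\hat k),
$$

where $\chi\in C_c^\infty$ is normalized. Then $\hat k$ and $\hat v$ are bounded in (6.1), and the phase factor is $e^{-i\hat v\cdot\hat x}$.

We first show that large $\hat x$ contributes little. Insert a smooth cutoff to $|\hat x|\gtrsim\Lambda$ and a fixed finite partition of unity in $x$. By (6.2), on each patch there is a change of the variables $(x,k)$ that removes the dependence on $v$ and $y$ from those $\beta_j$ which vanish there. It is smooth, is even in $v$, and differs from the identity by $O(|v|^2+|y|)$. This displacement and all its $\hat v$-derivatives are $O(\hbar^\kappa)$. Every scale $s_a$ and $\hbar/s_a$ is at least $\hbar^\kappa$, so in the scaled variables the displacement is bounded with all its $\hat v$-derivatives.

In the new variables $\theta$ does not depend on $\hat v$. Repeated integration by parts in $\hat v$ then bounds the cut-off integral by $C/\Lambda$, uniformly in $\hbar$ and $y$.

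For bounded $\hat x$ we use the original variables. In case (i), minimizing the Taylor expansion of $f_1$ along the line gives

$$
\beta_1=x_1-\gamma k_1^2+O\big(|x|^2+|x||k|+|k|^3+|k||v|^2+|y|\big),\qquad\gamma=\frac{G_{11}^2}{2\ddot f_1}>0 ,
$$

where $\ddot f_1$ is evaluated at the contact point. So $\hbar^{-2/3}\beta_1\to\hat x_1-\gamma\hat k_1^2$. In case (ii), $\hbar^{-1/2}\beta_j$ tends to the linear form (6.2).

Let $\hbar\to0$, using bounded convergence, and then let $\Lambda\to\infty$. The integral (6.1) tends to $\int_\Omega W_\chi$, where $W_\chi$ is the Wigner function of $\chi$ with $\hbar=1$. In case (i), $\Omega=\{\hat x_1<\gamma\hat k_1^2\}$. In case (ii), $\Omega$ is the wedge on which both forms (6.2) are negative.

*Step 3: the parabola.* Take $\chi$ to be a product whose first factor is $e^{-i\gamma\hat k_1^3/3}\chi_0(\hat k_1)$. Let $\varrho$ be the position density of $\chi_0$. Since $(k+v/2)^3-(k-v/2)^3=3k^2v+v^3/4$, the distribution of $\hat x_1-\gamma\hat k_1^2$ under $W_\chi$ is the convolution of $\varrho$ with

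$$
\frac1{2\pi}\int e^{-ivx+i\gamma v^3/12}\,dv=a\,\mathrm{Ai}(-ax),\qquad a=(4/\gamma)^{1/3}.
$$

Therefore

$$
\int_\Omega W_\chi=\int dx\,\varrho(x)\int_{ax}^\infty\mathrm{Ai}(s)\,ds .
$$

The inner integral is bounded and continuous. It equals $1.274\ldots$ when $ax$ is the largest zero of $\mathrm{Ai}$ ([13], Section 4.3). We may choose $\chi_0\in C_c^\infty$ so that $\varrho$ is concentrated as closely as we wish at that point. The value for entering $\Delta_1$ then exceeds $5/4$, which proves (i).

*Step 4: the wedge.* The bracket of the two linear forms is non-zero, so a linear canonical transformation maps $\Omega$ to a quadrant in one canonical plane. In that degree of freedom, take an equal superposition of the two lowest oscillator states. In polar coordinates $(s,\varphi)$ its Wigner function is

$$
\pi^{-1}e^{-s^2}\big(s^2+\sqrt2\,s\cos(\varphi-\varphi_0)\big).
$$

Choose $\varphi_0$ opposite to the bisector of the quadrant. The integral over the quadrant is then

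$$
\frac14-\frac1{2\sqrt\pi}=-0.032\ldots
$$

By metaplectic covariance, this is the value of $\int_\Omega W_\chi$ for some Schwartz function $\chi$. Approximating $\chi$ in the Schwartz topology by functions of compact support proves (ii). ∎

## 7. Summary and Discussion

For the models considered, formula (1.1) is a theorem. It extends to any finite set of regions, and it follows from exact class operators and exact solutions of the constraint. No WKB assumption is needed. For a definite metric it holds on the whole physical Hilbert space of the system.

The required strength of the environment is set by the grazing trajectories. Let $L$ be the size of the regions and $l$ the de Broglie wavelength. Up to an arbitrarily small power of $l/L$, the environment must reduce the coherence length below $(lL^2)^{1/3}$ for one region. If a trajectory grazes two regions, it must reduce it below $(lL)^{1/2}$, because the two clearances are in general conjugate variables. For one region the histories (4.1) decohere exactly even when $\sigma=0$. The environment is then still needed, in order to give their probabilities the classical form.

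We have assumed a flat metric, a potential that is constant outside a compact set, and no trapping. Bound systems and potentials with exponential walls are therefore not covered. Nor are degenerate tangencies, or environments with dynamics of their own. Theorem 2 establishes sharpness within the models with $U=0$. It fixes the threshold exponents, but it does not show that the error in (5.2) is the smallest possible above threshold. We also leave open whether the complex-potential class operators of [5] attain these thresholds; by Theorem 2 they cannot improve on them.
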